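\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{que}[dfn]{Question}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Kp}{\mathcal K_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isometric Embeddability of normed spaces into $S_p$]{On Isometric Embeddability of all finite dimensional real normed spaces into the non-commutative Quasi-Banach spaces $S_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isometric embeddings into the Schatten classes $S_p$ with $0<p<1$ were studied in \cite{CHPR}, where many norms were excluded from their finite dimensional versions. In this article, we show that the infinite dimensional classes exclude no real norm when $p$ is small. More precisely, for every $n$ there is $p_n>0$ such that every $n$-dimensional real normed space embeds isometrically into the self-adjoint part of $S_p$ for all $0<p\le p_n$. Consequently, for every norm on $\R^n$ and every such $p$, the function $\exp(-\|x\|^p)$ is the characteristic function of $n$ non-commuting random variables. Thus Schoenberg's problem has opposite answers in the commutative and the non-commutative settings. Our tools are generalized Clifford algebras, Schur complements, and a multiscale rational approximation adapted to a convex function.
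\end{abstract}
\maketitle

\section{Introduction and main results}

In \cite{CHPR}, Chattopadhyay, Hong, Pradhan and Ray carried the study of isometric embeddings between Schatten classes \cite{JFA22} to the range $0<p<1$. They excluded embeddings of $S_q^m$ into $S_p^n$ for many $q$ by analysing $\|A+tB\|_p^p$ for self-adjoint $A,B$ and real $t$. They also asked for which families of operators $\|\cdot\|_p$ obeys the triangle inequality. We refer to \cite{CPS} for a survey, and to \cite{XZL} for further non-embedding theorems over the complex field. These results show that certain norms do not occur. Here we ask which norms do occur.

\begin{que}\label{Q}
Which finite dimensional real normed spaces embed isometrically into $S_p$, or into a non-commutative $L_p$-space, for some $0<p<1$?
\end{que}

The commutative form of this question goes back to Schoenberg \cite{Sc38}. By \cite{BDK}, a real normed space embeds isometrically into $L_p$, $0<p\le2$, if and only if $\exp(-\|x\|^p)$ is positive definite. Every normed plane embeds into $L_p$ for $p\le1$ \cite{Herz}, but this universality stops in dimension three. Misiewicz \cite{Mi} ($q=\infty$) and Koldobsky \cite{Ko} ($2<q<\infty$) solved Schoenberg's problem by showing that $\ell_q^3(\R)$ does not embed isometrically into $L_p$ for any $0<p\le 2$. Even the limiting class at $p=0$, introduced in \cite{KKYY}, misses some four dimensional normed spaces.

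On the non-commutative side, Junge \cite{Ju00} embedded $S_q$ isometrically into non-commutative $L_p$-spaces for $p<q<2$. Hein\"avaara \cite{He} proved that every real plane in $S_p$ is isometric to a plane in commutative $L_p$, so non-commutativity brings nothing new in dimension two. To our knowledge, it was not known whether $\ell_\infty^3(\R)$ or $\ell_4^3(\R)$ embeds isometrically into $S_p$ for some $p<1$. Our main theorem answers Question \ref{Q} completely.

\begin{thm}[Isometric Embeddability of real normed spaces into $S_p$]\label{main1}
For every $n\in\mathbb N$ there is $p_n\in(0,1)$ with the following property. Let $X$ be an $n$-dimensional real normed space and let $0<p\le p_n$. Then there is a real-linear map $J$ from $X$ into the self-adjoint part of $S_p$ such that
\[
\|Jx\|_p=\|x\|_X\qquad\text{for all }x\in X.
\]
The operators $Jx$ can be taken simultaneously block diagonal, with finite blocks.
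\end{thm}

No regularity of the norm is assumed, and $p_n$ depends only on the dimension. Thus the triangle inequality holds on real subspaces of $S_p$ of every possible shape. The theorem also gives a non-commutative stable law for every norm.

\begin{thm}[The non-commutative Schoenberg problem]\label{main2}
Let $\|\cdot\|_X$ be a norm on $\R^n$ and let $0<p\le p_n$. Then there are self-adjoint operators $Y_1,\dots,Y_n$ affiliated with the hyperfinite $\mathrm{II}_1$ factor $(\mathcal R,\tau)$ such that
\[
\tau\big(e^{i(x_1Y_1+\dots+x_nY_n)}\big)=\exp(-\|x\|_X^p),\qquad x\in\R^n.
\]
In particular, $X$ embeds isometrically into $L_p(\mathcal R)$ for all $0<p<p_n$.
\end{thm}

In Theorem \ref{main1}, the scalars must be real, the Hilbert space must be infinite dimensional, and $p_n$ must tend to $0$. See Remark \ref{sharp}.

Let us describe the method. As $p\to0$, the quantity $(\tr|T|^p-1)/p$ tends to the normalized $\log|\det T|$. Every polynomial has a power which is the determinant of a matrix pencil, so any norm can be approximated in this way. To make the error vanish at a fixed $p$, we correct it on infinitely many scales, and this raises two difficulties. First, a correction of size $h$ is needed in a large number of cells, and treating the cells separately gives a divergent trace. We treat them all at once, with a pencil whose size grows only by a factor $h^{\gamma-1}$ for some $\gamma>0$. Second, each correction creates new errors, larger than itself, on coarser scales. We show that convexity absorbs such errors at a cost which does not depend on their size.

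The paper is organized as follows. Section \ref{pre} contains the algebraic tools. In Section \ref{geo}, we study the cells of a convex function. Sections \ref{lin} and \ref{abs} deal with the two difficulties above. The main theorems are proved in Section \ref{emb}.

\section{Preliminaries:}\label{pre}

We fix $n\ge2$. The letters $C,c$ denote positive constants which depend only on $n$ and may change from line to line. Further dependence is shown by subscripts, and $a\asymp b$ means $cb\le a\le Cb$. We write $|\cdot|$ for the Euclidean norm, $\Sph$ for the unit sphere of $\R^n$, and $\Omega=\{|x|\le2\}$. For a matrix $T$, we write $\|T\|$ for the operator norm, $|T|=(T^*T)^{1/2}$, and $\tr$ for the normalized trace. The \emph{order} of a square matrix is its number of rows.

\subsection{Pencils:}
A \emph{pencil} on $\R^D$ is an affine map $T$ from $\R^D$ into a space of complex matrices. We put $\|T\|=\sup\{\|T(z)\|:z\in[-2,2]^D\}$. Let $\Kp$ be the set of bounded functions on $\Sph$ of the form $\sum_{k\ge1}\Tr|T_k(x)|^p$, where the $T_k$ are square pencils on $\R^n$. This cone contains the positive constants and is closed under bounded countable sums. For a function $F$ on a larger set, $F\in\Kp$ refers to its restriction to $\Sph$.

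For $d\ge2$ and any $s$, tensor products of clock and shift matrices give unitaries $u_1,\dots,u_s$ with $u_j^d=I$ and $u_ju_k=e^{2\pi i/d}u_ku_j$ for $j<k$. By the $q$-binomial theorem,
\begin{equation}\label{cliff}
\Big(\sum_ja_ju_j\Big)^d=\Big(\sum_ja_j^d\Big)I,\qquad a_j\in\mathbb C.
\end{equation}
This is the classical linearization of forms by generalized Clifford algebras; see \cite{Ch,HUB}. For $d=2$ we write $c_j$ in place of $u_j$.

\begin{lma}\label{hom}
Let $\|\cdot\|_X$ be a norm on $\R^n$ with $\|\cdot\|_X^p\in\Kp$. Then there is a map $J$ as in Theorem \ref{main1}.
\end{lma}
\begin{proof}
Write $T_k(x)=A_k+L_k(x)$ with $L_k$ linear, and put $\widehat T_k(x)=A_k\otimes\sum_jx_jc_j+L_k(x)\otimes I$. This is linear in $x$. For $x\in\Sph$, the matrix $\sum_j x_jc_j$ is a self-adjoint unitary of trace zero. Hence $\Tr|\widehat T_k(x)|^p$ is a fixed multiple of $\Tr|T_k(x)|^p+\Tr|T_k(-x)|^p$. Take for $J$ a suitable multiple of $\bigoplus_k\left(\begin{smallmatrix}0&\widehat T_k\\ \widehat T_k^*&0\end{smallmatrix}\right)$.
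\end{proof}

\subsection{The degree of a function:}
A \emph{log-polynomial of degree at most $d$} is a finite sum $H=a_0+\sum_ja_j\log|P_j|$, where $a_0\in\R$, $a_j>0$, the $P_j$ are real polynomials, and $\sum_ja_j\deg P_j\le d$.

\begin{dfn}
Let $u$ be continuous on a compact set $Y\subset\R^D$. We write $\deg_Yu\le d$ if for every $y\in Y$ there is a log-polynomial $H$ of degree at most $d$ with $H\le u$ on $Y$ and $H(y)=u(y)$.
\end{dfn}

The degree is subadditive and positively homogeneous. It does not increase under affine substitutions or finite maxima.

We mollify in two settings. If $Y=\Sph$, we put $Y'=\Sph$ and let $\bar u$ be the average of the rotations of $u$ against a smooth probability density on $SO(n)$. Otherwise, $Y'$ is a compact subset of the interior of $Y$, and $\bar u$ is the convolution of $u$ with a smooth probability density whose support is so small that $\bar u$ is defined near $Y'$.

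\begin{lma}\label{det}
Let $\deg_Yu\le d$, where $d>0$, and let $\eps>0$. Then there are $d'\in(0,d]$ and a pencil $T$, invertible on $Y'$, such that for all sufficiently small $p>0$,
\[
\Big\|\frac{d'}p\big(\tr|T|^p-1\big)-\bar u\Big\|_{C^2(Y')}\le\eps .
\]
\end{lma}
\begin{proof}
Lowering the coefficients $a_j$ of a log-polynomial $H$ to nearby rationals changes the continuous function $e^H$ uniformly little on $Y$. By compactness, $u$ is therefore a uniform limit of finite maxima $\max_iH_i$ of log-polynomials of degree at most $d$ with rational $a_j$, $j\geq1$. For suitable large integers $q$, the sum $\sum_ie^{qH_i}$ is a polynomial. So $u$ is a uniform limit of functions
\begin{equation}\label{logP}
a\log P,\qquad a>0,\quad P>0,\quad a\deg P\le d.
\end{equation}
Mollification is continuous from $C(Y)$ to $C^2(Y')$. The mollification of a function \eqref{logP} is a $C^2$-limit of arithmetic means of its translates or rotations, and these means are again of the form \eqref{logP} on $Y'$. Hence some function \eqref{logP} is within $\eps/2$ of $\bar u$ in $C^2(Y')$.

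Replacing $(a,P)$ by $(a/j,P^j)$, we may assume that $m=\lfloor d/a\rfloor\ge2$. As $\deg P\le m$, we can write $P=\sum_j\ell_j^m$ with complex affine functions $\ell_j$. By \eqref{cliff}, there is a pencil $T=\sum_j\ell_ju_j$ with $T^m=PI$. Thus $\tr\log|T|=m^{-1}\log P$. Since $T$ is invertible on $Y'$, we have $(\tr|T|^p-1)/p\to\tr\log|T|$ in $C^2(Y')$. Take $d'=am$.
\end{proof}

\subsection{Derivatives of the trace:}
\begin{lma}\label{der}
Let $W$ be an invertible matrix, let $0<p\le1$, and put $\Theta(U,V)=\tr|UWV|^p-1$ for $\|U-I\|,\|V-I\|\le1/10$. Then the derivatives of $\Theta$ of order at most three, with respect to the operator norm, are bounded by $C(1+\|W\|^p)$. If $\|W^{\pm1}\|\le\Gamma$, they are also bounded by $Cp\Gamma^2$.
\end{lma}
\begin{proof}
The eigenvalues of $|UWV|^2$ are those of $QW^*PW$, where $P=U^*U$ and $Q=VV^*$. Let now $P,Q$ be arbitrary matrices within $1/2$ of $I$. An eigenvalue $\lambda$ of $QW^*PW$ with eigenvector $v$ equals $\langle PWv,Wv\rangle/\langle Q^{-1}v,v\rangle$. This is a ratio of two numbers with positive real part, so $\lambda\notin(-\infty,0]$. Also $\frac14\|W^{-1}\|^{-2}\le|\lambda|\le\frac94\|W\|^2$. Therefore $\tr(QW^*PW)^{p/2}-1$ is holomorphic in $(P,Q)$ and satisfies both bounds. The lemma follows from Cauchy's estimates.
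\end{proof}

\subsection{Realizations:}
Let $M$ be a matrix valued function on $[-2,2]^D$. A \emph{realization} of $M$ with \emph{cost} $m$ and \emph{bound} $\Gamma\geq1$ is an identity
\[
M(z)\otimes I_N=A_{22}(z)-A_{21}(z)A_{11}(z)^{-1}A_{12}(z),
\]
where the $A_{jk}$ are pencils, $A_{11}$ has order at most $mN$, and $\|A_{jk}\|,\|A_{11}(z)^{-1}\|\le\Gamma$. The multiplicity $N$ is arbitrary. We use the following standard rules (compare \cite{HMS}).
\begin{enumerate}[(a)]
\item Pencils have cost $0$, multiplication by constant matrices is free, and costs add under sums. For a sum, equalize the multiplicities and take the direct sum of the blocks $A_{11}$.
\item $M$ has cost $m$ if and only if $M\otimes I_d$ has cost $md$.
\item If $M$ is invertible, of order $d$ and cost $m$, then $M^{-1}$ has cost $m+d$. Indeed, $M^{-1}\otimes I_N$ is a corner of the inverse of the block matrix $(A_{jk})$.
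\item If $M,M'$ have order $d$ and costs $m,m'$, then $MM'$ has cost $m+m'+3d$. Indeed, it is a corner of the inverse of $\left(\begin{smallmatrix}I&-M&0\\0&I&-M'\\0&0&I\end{smallmatrix}\right)$.
\end{enumerate}
In each rule, the new bound is at most a fixed polynomial in the old bounds, the number of summands, the norms of the constant matrices and, in (c), $\sup\|M^{-1}\|$.

Let $\omega(t)=(t-i)/(t+i)$. For $\xi\in\R^n$ and $\nu\in\mathbb Z^n$, put
\[
\omega(\xi)^\nu=\prod_j\omega(\xi_j)^{\nu_j},\qquad \e_\nu(\xi)=\operatorname{Re}\omega(\xi)^\nu+\operatorname{Im}\omega(\xi)^\nu,\qquad |\nu|=\max_j|\nu_j|.
\]
The derivatives of $\e_\nu$ of order $j\le3$ are bounded by $C(1+|\nu|)^j$ on $\R^n$.

\begin{lma}\label{four}
Let $r>n+2$ and $\lambda,L\ge1$. Let $F$ be a smooth real function supported in $\{|\xi|\le4\}$, whose derivatives of order $j\le r$ are bounded by $\lambda^j$. There are real numbers $\widehat F(\nu)$, linear in $F$, such that $|\widehat F(\nu)|\le\sup|F|$ and
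\[
\Big\|F-\sum_{|\nu|\le L\lambda}\widehat F(\nu)\e_\nu\Big\|_{C^2(\R^n)}\le C_r\lambda^{n+2}L^{n+2-r}.
\]
\end{lma}
\begin{proof}
Through $\omega$, the function $F$ is a smooth function on $\mathbb T^n$, where $(\e_\nu)$ is an orthonormal basis. Integration by parts gives $|\widehat F(\nu)|\le C_r(\lambda/|\nu|)^r$. Now sum over $|\nu|>L\lambda$.
\end{proof}

The next lemma makes essential use of non-commutativity: a sum of about $\lambda^n$ terms has cost only $O(\lambda)$. The device is in the spirit of matrix factorizations \cite{HUB} and of computation with few registers \cite{BC}.

\begin{lma}\label{cheap}
Let $\lambda\ge1$. Let $\xi_1,\dots,\xi_n$ be real functions having realizations of cost $m$ and bound $\Gamma$, and let $M_\nu$ be pencils of order $d$ with $\|M_\nu\|\le\Gamma$. Then $\sum_{|\nu|\le\lambda}M_\nu\e_\nu(\xi)$ has a realization of cost $C\lambda(m+1)d$ and bound $(2\lambda\Gamma)^C$.
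\end{lma}
\begin{proof}
We may assume that $\lambda$ is an integer. It suffices to treat $M=\sum_\nu M_\nu\omega(\xi)^\nu$, and we use induction on the number of variables $\xi_j$. With no variables, $M$ is a pencil.

By (a) and (c), $\omega(\xi_1)^{\pm1}$ has cost $m+1$. Let $S$ be the nilpotent shift of order $\lambda+1$. The matrix $(I-\omega(\xi_1)^{\pm1}S)^{-1}$ has cost $C\lambda(m+1)$ and norm at most $\lambda+1$, and one of its columns consists of the powers $\omega(\xi_1)^{\pm a}$, $0\le a\le\lambda$. Take anticommuting symmetries $c_a$, $|a|\le\lambda$, of order $N$. Write $M=\sum_a\omega(\xi_1)^aM^{(a)}$, where $M^{(a)}$ involves only $\xi_2,\dots,\xi_n$, and put
\[
M'=\sum_a\omega(\xi_1)^aI_d\otimes c_a,\qquad M''=\sum_aM^{(a)}\otimes c_a .
\]
Both have cost $C\lambda(m+1)dN$: the first by (a) and (b), the second by induction. Since $M'M''+M''M'=2M\otimes I_N$, rules (d), (a) and (b) give the stated cost. The rules are nested at most $C$ deep, which gives the stated bound.
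\end{proof}

\section{The cells of a convex function}\label{geo}

In this section and the next, $f:\R^n\to\R$ is a convex function whose second differences $\Delta_x(v)=f(x+v)+f(x-v)-2f(x)$ satisfy
\begin{equation}\label{stand}
|v|^2\le\Delta_x(v)\le2n(|v|+|v|^2).
\end{equation}
No constant will depend on $f$.

For a \emph{height} $0<h\le1$, let $\rho^0_{x,h}$ be the norm whose ball of radius $h$ is $\{\Delta_x\le h\}$. These balls are versions of Macbeath regions \cite{Mac}. By convexity, $\rho^0_{x,h}$ increases with $h$ and $\rho^0_{x,h}/h$ decreases. Put
\[
\rho_{x,h}=\sup_{h\le t\le1}(h/t)^{1/3}\rho^0_{x,t}.
\]
Then $\rho_{x,1}\asymp|\cdot|$, and for $h\le h'\le h''\le1$,
\begin{equation}\label{mono}
\begin{gathered}
(h/h')^{1/3}\rho_{x,h'}\le\rho_{x,h}\le\rho_{x,h'},\\
\rho_{x,h}\le\max\{\rho^0_{x,h'},(h/h')^{1/3}\rho_{x,h''}\}.
\end{gathered}
\end{equation}
If the affine function $\ell$ supports $f$ at $x$, then
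\begin{equation}\label{osc}
0\le f(y)-\ell(y)\le h\quad\text{whenever }\rho^0_{x,h}(y-x)\le h.
\end{equation}
Suppose that $\rho^0_{x,h}(y-x)\le h/2$. By \eqref{osc}, $\Delta_y(v)\le2h$ when $\rho^0_{x,h}(v)\le h/2$, and so $\rho^0_{y,h}\le4\rho^0_{x,h}$. Using this in both directions and at all heights $t\ge h$, we get
\begin{equation}\label{slow}
\tfrac14\rho_{x,h}\le\rho_{y,h}\le4\rho_{x,h}\quad\text{whenever }\rho_{x,h}(y-x)\le h/8.
\end{equation}

Thus $\rho_{x,h}/h$ is a slowly varying metric in the sense of \cite[Section 1.4]{Ho}. Take a maximal disjoint family of balls of a small fixed radius, apply John's theorem, and compare volumes. We obtain affine bijections $\xi_i$ of $\R^n$ and a locally finite family of \emph{cells} $E_i(t)=\{|\xi_i|\le t\}$ with the following properties.
\begin{itemize}
\item The sets $E_i(1)$ cover $\R^n$.
\item The indices split into at most $C$ \emph{colours}, and the sets $E_i(40)$ of one colour are disjoint.
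\item For $x,y\in E_i(40)$ we have $\rho_{x,h}(y-x)\le h/8$ and $h|d\xi_i(\cdot)|\asymp\rho_{x,h}$.
\end{itemize}
We call this a \emph{cover at height $h$}. It has a smooth partition of unity $\theta_i\ge0$, with $\theta_i$ supported in $E_i(2)$ and with derivatives of order $r$ in the coordinates $\xi_i$ bounded by $C_r$. Fix a smooth $\chi:\R^n\to[0,1]$ equal to $1$ on $\{|\xi|\le3\}$ and supported in $\{|\xi|\le4\}$, and put $\chi_i=\chi(\xi_i)$. For $\lambda\ge1$, the same construction with $\lambda\rho_{x,h}$ in place of $\rho_{x,h}$ gives a \emph{$\lambda$-refined cover}, with the same constants.

For a smooth function $\psi$ put
\[
\|\psi\|_{h,r}=\sup\big\{|d^j\psi(x)(v_1,\dots,v_j)|:\ 0\le j\le r,\ x\in\R^n,\ \rho_{x,h}(v_i)\le h\big\}.
\]
Let $|\psi|_h$ be the same supremum with $r=2$ and $x\in\Omega$. Both increase with $h$. For vector valued functions we take the maximum over the coordinates, and for matrix valued functions we use the operator norm.

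\begin{lma}\label{cent}
For all $x$ and $h$ there is $\zeta\in\R^n$ such that
\[
f(x+v)\ge f(x)+\zeta\cdot v+\frac{\rho^0_{x,h}(v)}{n+1}-h,\qquad v\in\R^n.
\]
\end{lma}
\begin{proof}
We may assume $f\ge f(x)=0$. The compact convex set $\{\zeta:f(x+v)\ge\zeta\cdot v-h\text{ for all }v\}$ has support function $\sigma(v)=\inf_{t>0}(f(x+tv)+h)/t$; see \cite[Section 23]{Ro}. Let $\Delta_x(v)=h$. The quotient is at least $h\geq f(x+v)$ for $t\le1$, and at least $f(x+v)$ for $t\ge1$. Hence $\sigma(v)+\sigma(-v)\ge h$. By homogeneity, $\sigma(v)+\sigma(-v)\ge\rho^0_{x,h}(v)$ for all $v$. By Minkowski's classical estimate, the centroid $\zeta$ of the set satisfies $\sigma(v)-\zeta\cdot v\ge(\sigma(v)+\sigma(-v))/(n+1)$. Finally, $\sigma(v)\le f(x+v)+h$.
\end{proof}

The next lemma says that thin cells are sparse. It is a quantitative form of the fact that the singular sets of a convex function are small (compare \cite{AAC}).

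\begin{lma}\label{count}
There is $\alpha=\alpha(n)\in(0,1)$ such that the following holds when $\Lambda\ge C$ and $\Lambda h\le1$. There are $\lambda_0,\dots,\lambda_n\in[1,\Lambda]$, and each cell $E_i$ at height $h$ can be given a \emph{type} $k\in\{0,\dots,n\}$, with this property: if $Q$ is a cell of a $\lambda_k$-refined cover at height $\Lambda h$, then $Q(2)$ meets at most $C\Lambda^{1-\alpha}/\lambda_k$ of the sets $E_i(2)$ of type $k$.
\end{lma}
\begin{proof}
Let $\alpha_0=0$ and $\alpha_{k+1}=5n\alpha_k+\alpha$, where $\alpha$ is determined by $\alpha_{n+1}=1/4$. Put $\kappa_k=\Lambda^{-\alpha_k}$ and $\lambda_k=\kappa_{k+1}\Lambda$, so that $\Lambda^{1-\alpha}/\lambda_k=\kappa_k^{-5n}$. For a cell $E_i$ with centre $x_i$, let $\mu_1\ge\dots\ge\mu_n$ be the singular values of $h\,d\xi_i$, where the domain carries a Euclidean norm comparable to $\rho_{x_i,\Lambda h}$. By \eqref{mono}, $\mu_1\le C$. The type of $E_i$ is the largest $k$ with $\mu_k\ge\kappa_k$, or $0$ if there is none. Then $\mu_j<\kappa_{k+1}$ for $j>k$.

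Fix $k$ and $Q$, and write $\kappa=\kappa_k$ and $s=h/\kappa_{k+1}\in[h,\Lambda^{1/4}h]$. Choose linear coordinates in which $|\cdot|\asymp\rho_{x_0,\Lambda h}$, where $x_0$ is the centre of $Q$. Then $Q(2)$ has diameter at most $Cs$. By \eqref{mono}, the cells $E_i(3)$ meeting it have diameter at most $C\Lambda^{1/3}h$. So by \eqref{slow}, $|\cdot|\asymp\rho_{x,\Lambda h}$ at all points considered below.

Consider the cells of type $k$ for which $E_i(2)$ meets $Q(2)$. Let $Z$ be the part of the union of their sets $E_i(3)$ within distance $s$ of $Q(2)$. Each of them meets $Z$ in volume at least $c\prod_j\min\{h/\mu_j,s\}\ge ch^ks^{n-k}$, and they have bounded overlap. So it suffices to prove
\begin{equation}\label{vol}
\operatorname{vol}Z\le C\kappa^{-5n}h^ks^{n-k}.
\end{equation}
This is clear for $k=0$. Let $k\ge1$ and $x\in Z$. There is an orthogonal projection $P$ of rank $k$ with $\rho_{x,h}(v)\ge c\kappa|Pv|$. By the Cauchy--Binet formula, $\rho_{x,h}\ge c\kappa|\cdot|$ on some coordinate subspace $V$ of dimension $k$. Put $h'=C\kappa^{-3}h$ with $C$ large. Then $h'\le\Lambda h$ for large $\Lambda$, and \eqref{mono} gives
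\begin{equation}\label{thin}
\rho^0_{x,h'}\ge c\kappa|\cdot|\quad\text{on }V.
\end{equation}
Let $\zeta_x$ be given by Lemma \ref{cent} at height $h'$. After subtracting an affine function from $f$, \eqref{osc} gives $0\le f\le\Lambda h$ within distance $c\Lambda h$ of $Z$. Hence $|\zeta_x|\le C$.

If $x,y\in Z$ satisfy \eqref{thin} and $y-x\in V$, then adding their two inequalities from Lemma \ref{cent} gives
\[
c\kappa|y-x|\le|\zeta_y-\zeta_x|\,|y-x|+2h'.
\]
Cut the ball $\{|\zeta|\le C\}$ into $C\kappa^{-n}$ pieces of diameter $c\kappa/2$. It follows that, on each translate of $V$, the points of $Z$ satisfying \eqref{thin} lie in $C\kappa^{-n}$ sets of diameter $C\kappa^{-4}h$. Fubini's theorem, summed over the choices of $V$, gives \eqref{vol}.
\end{proof}

\section{Linearization of matrix functions}\label{lin}

We now replace $T(\Psi(x))$, where $\Psi$ is smooth on the cells at height $h$, by a pencil in $x$. The first step passes from height $h$ to height $\Lambda h$ at a cost much smaller than $\Lambda$.

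\begin{ppsn}\label{step}
Given $q\ge1$, let $r$ be large in terms of $n,q$, and let $\Lambda$ be large in terms of $n,q,r$. Let $\Lambda h\le1$. Then there are an integer $s\le\Lambda^C$, a smooth map $w:\R^n\to\R^s$, linear operators $\mathcal L_1,\dots,\mathcal L_s$ on $C^\infty(\R^n)$, and real functions $\phi_1,\dots,\phi_s$ on $[-2,2]^s$ with $C^3$-norms at most $\Lambda^C$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item $\|w\|_{\Lambda h,r}\le1$ and $\|\mathcal L_i\psi\|_{\Lambda h,r}\le\|\psi\|_{h,r}$.
\item $|\psi-\sum_i\phi_i(w)\mathcal L_i\psi|_h\le\Lambda^{-q}\|\psi\|_{h,r}$.
\item If $T$ is a pencil of order $d$ on any $\R^D$ with $\|T\|\le1$, then the function $T(\sum_i\phi_i(y)z_i)$ of $(y,z_1,\dots,z_s)\in[-2,2]^{s+sD}$ has a realization of cost $(\Lambda^{1-\alpha/2}-1)d$ and bound $\Lambda^C$.
\end{enumerate}
The exponents $C$ do not depend on $q$ or $r$.
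\end{ppsn}
\begin{proof}
Let $\|\psi\|_{h,r}\le1$ and put $L=\Lambda^{\alpha/(4n+8)}$. Call an error \emph{negligible} if its $|\cdot|_h$-norm is at most $C_r\Lambda^CL^{-r}$. In every cover we keep only the finitely many cells $E$ for which $E(2)$ meets $\Omega$.

\smallskip
\textbf{Step I.} Write $\theta_i\psi=F_i(\xi_i)$ in the cover at height $h$. Let $Q_j^k,\theta_j^k,\chi_j^k$ belong to a $\lambda_k$-refined cover at height $\Lambda h$. Consider the pairs $(i,j)$ for which $E_i$ has type $k$ and $E_i(2)$ meets $Q_j^k(2)$. By Lemma \ref{count}, they split into at most $C\Lambda^{1-\alpha}/\lambda_k$ classes, so that different pairs in a class have disjoint sets $Q_j^k(40)$. For such a class $a$, put
\[
\Xi_a=\sum_{(i,j)\in a}\chi_j^k\xi_i,\qquad G_{a,\nu}=\sum_{(i,j)\in a}\theta_j^k\widehat F_i(\nu).
\]
Summing over the classes of all types, we have
\begin{equation}\label{first}
\sum_a\sum_{|\nu|\le L}G_{a,\nu}\,\e_\nu(\Xi_a)=\sum_{(i,j)}\theta_j^k\sum_{|\nu|\le L}\widehat F_i(\nu)\e_\nu(\xi_i),
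\end{equation}
while $\psi=\sum_{(i,j)}\theta_j^kF_i(\xi_i)$ on $\Omega$. On $Q_j^k(40)$ we have $|d\xi_i(v)|\le C\rho_{x,\Lambda h}(v)/h$ and $|\xi_i|\le C\Lambda$. At most $C\Lambda$ pairs contribute at each point. So by Lemma \ref{four}, \eqref{first} differs from $\psi$ by a negligible error.

\smallskip
\textbf{Step II.} Let $G$ be $G_{a,\nu}$ or a coordinate of $\Xi_a$, where $a$ has type $k$. Let $\xi_l',\theta_l',\chi_l'$ belong to a cover at height $\Lambda h$, and write $\chi_l'G=F_l'(\xi_l')$. The derivatives of $F_l'$ of order $j\le r$ are at most $C_r\Lambda\lambda_k^j$. For each colour $b$ of this cover, put
\[
w_b=\sum_{l\in b}\chi_l'\xi_l',\qquad G^{b,\mu}=\sum_{l\in b}\theta_l'\widehat{F_l'}(\mu).
\]
As in Step I, $G$ differs by a negligible error from
\begin{equation}\label{second}
\sum_b\sum_{|\mu|\le L\lambda_k}G^{b,\mu}\e_\mu(w_b).
\end{equation}

Let $w$ be the list of the coordinates of all $\Lambda^{-2}w_b$ and $\Lambda^{-2}\Xi_a^{b,\mu}$. It does not depend on $\psi$. Let the $\mathcal L_i\psi$ be the functions $\Lambda^{-2}G_{a,\nu}^{b,\mu}$. Pad the shorter list with zeros. All these functions have $\|\cdot\|_{\Lambda h,r}$-norm at most $C_r/\Lambda$, which gives (i).

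Substituting \eqref{second} in the left side of \eqref{first} gives an expression $\sum_i\phi_i(w)\mathcal L_i\psi$, in which the coefficient with index $i=(a,\nu,b,\mu)$ is
\[
\phi_i=\Lambda^2\e_\mu(w_b)\,\e_\nu(\Xi_a^*),\qquad \Xi_a^*=\sum_{b',\mu'}\Xi_a^{b',\mu'}\e_{\mu'}(w_{b'}).
\]
We regard $\phi_i$ as a function of the entries of $w$. Its $C^3$-norm is at most $\Lambda^C$. The total error is negligible, and this gives (ii) when $r$ is large.

\smallskip
\textbf{Step III.} Let $T'=T-T(0)$, and write $z_{a,\nu}^{b,\mu}$ for the variables $z_i$. The function in (iii) is
\[
T(0)+\Lambda^2\sum_a\sum_{|\nu|\le L}\e_\nu(\Xi_a^*)\sum_{b,\mu}T'(z_{a,\nu}^{b,\mu})\,\e_\mu(w_b).
\]
We apply Lemma \ref{cheap} three times. The innermost sum has cost $CL\lambda_kd$. Each coordinate of $\Xi_a^*$ has cost $CL\lambda_k$. Hence $\e_\nu(\Xi_a^*)I_d$ has cost $CL^2\lambda_kd$. There are $CL^n$ values of $\nu$ and $C\Lambda^{1-\alpha}/\lambda_k$ classes of type $k$. So the total cost is $CL^{n+2}\Lambda^{1-\alpha}d=C\Lambda^{1-3\alpha/4}d$, and the bound is $\Lambda^C$.
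\end{proof}

Put $\gamma=\alpha/4$ and $\mathcal D=\{\frac12,\frac14,\frac18,\dots\}$. In the next proposition, it is essential that $B_0$ depends neither on the pencil $T$ nor on the number $D$ of its variables.

\begin{ppsn}\label{casc}
There is $r=r(n)$ such that for each $\eps_0\in(0,1)$ there is $B_0=B_0(n,\eps_0)$ with the following property. For every $h\in\mathcal D$ there is a linear map $\psi\mapsto\widetilde\psi$ from $C^\infty(\R^n)$ to $C^\infty(\Omega)$ satisfying {\rm(i)} and {\rm(ii)}. It acts on vector valued functions coordinatewise.
\begin{enumerate}[\rm(i)]
\item $|\widetilde\psi-\psi|_h\le\eps_0\|\psi\|_{h,r}$.
\item Let $\Psi:\R^n\to\R^D$ satisfy $\|\Psi\|_{h,r}\le1$. Let $R\ge2$, and let $T$ be a pencil with $\|T\|\le R$ and $\|T(\widetilde\Psi)^{-1}\|\le R$ on $\Omega$. If $p$ is small in terms of $n,\eps_0,R$, then
\[
\frac1p\big(\tr|T(\widetilde\Psi)|^p-1\big)+\frac bp+\sum_{t\in\mathcal D,\ t\ge h}g_t\in\Kp
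\]
for a constant $0\le b\le B_0h^{\gamma-1}$ and functions $g_t$ with $|g_t|_t\le B_0(t/h)^{1-\gamma}$.
\end{enumerate}
\end{ppsn}
\begin{proof}
We choose $\eta>0$ small, then $q$ large, then $r$ large, all in terms of $n$. After that we choose $\Lambda_0$ large in terms of $n$ and $\eps_0$. The exponents $C$ below do not depend on these choices. Put
\[
\Lambda_{j+1}=\Lambda_j^{1+\eta},\qquad \Pi_j=\Lambda_0\cdots\Lambda_{j-1},\qquad h_j=\Pi_jh,
\]
so that $\Pi_0=1$ and $\Lambda_j=\Lambda_0\Pi_j^\eta$. Let $m$ be the last index with $h_m\le1$.

\smallskip
\textbf{Step I: The linear map.} Since $h_m>1/\Lambda_m$, the Euclidean derivatives of order $j\le r$ of a function $\psi$ are at most $(C\Lambda_m)^j\|\psi\|_{h_m,r}$. Let $\mathcal A_m\psi$ be the partial sum over $|\nu|\le\Lambda_m^2$ for $\chi\psi$ in Lemma \ref{four}. For $j<m$, apply Proposition \ref{step} with $h_j,\Lambda_j$ and define
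\[
\mathcal A_j\psi=\sum_i\phi_i(\mathcal A_{j+1}w)\,\mathcal A_{j+1}\mathcal L_i\psi .
\]
Let $e_j$ be the best constant in $|\mathcal A_j\psi-\psi|_{h_j}\le e_j\|\psi\|_{h_j,r}$. Then $e_m\le\Lambda_m^{-q}$. If $e_{j+1}\le1$, then $\mathcal A_j$ is well defined, and the chain rule gives $e_j\le\Lambda_j^{-q}+\Lambda_j^Ce_{j+1}$. Taking $q\eta\ge C+1$, we get $e_j\le2\Lambda_j^{-q}$ for all $j$. So $\widetilde\psi=\mathcal A_0\psi$ satisfies (i).

\smallskip
\textbf{Step II: The pencils.} Put $\Psi_0=\Psi$ and $\Psi_{j+1}=(w,\mathcal L_1\Psi_j,\dots,\mathcal L_s\Psi_j)$ for $j<m$, using the data of the $j$-th step. Put $Z_j=\mathcal A_j\Psi_j$ for $j\le m$, and $Z_{m+1}(x)=x$. On $\Omega$, all coordinates of these maps lie in $[-2,2]$, and $|Z_{j+1}|_{h_j}\le C$. By construction, $Z_j=\mathcal F_j(Z_{j+1})$. Here $\mathcal F_j(y,z)=\sum_i\phi_i(y)z_i$ for $j<m$, and $\mathcal F_m$ is a sum to which Lemma \ref{cheap} applies.

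Let $T_0=T$ and $R_0=R$. Given a pencil $T_j$ with $\|T_j\|\le R_j$, take a realization $(A_{ik})$ of $R_j^{-1}T_j\circ\mathcal F_j$, with multiplicity $N_j$ and bound $\Lambda_j^C$. It comes from Proposition \ref{step} if $j<m$, and from Lemma \ref{cheap} if $j=m$. With a large constant $C_1=C_1(n)$, put
\[
t_j=p^{-2}\Pi_{j+1}^{C_1},\qquad T_{j+1}=R_j\begin{pmatrix}t_j^2A_{11}&t_jA_{12}\\t_jA_{21}&A_{22}\end{pmatrix},\qquad R_{j+1}=4R_jt_j^2\Lambda_j^C .
\]
Let $d$ be the order of $T$, and use the trace $\tau_j=\Tr/(dN_0\cdots N_{j-1})$ for $T_j$. The cost estimates give
\begin{equation}\label{size}
\tau_{j+1}(I)\le\Pi_j^{1-\alpha/2}\Lambda_j^3,\qquad 0\le j\le m.
\end{equation}
Since $\log\Lambda_j$ grows geometrically, $\log R_{j+1}\le C_\eta\log(R/p)\log\Lambda_j$. Hence $R_{j+1}^p\le\Lambda_j$ for all $j$, once $p$ is small.

Let $M_j=T_j(Z_j)$, and evaluate the $A_{ik}$ at $Z_{j+1}$. Then
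\begin{equation}\label{LU}
M_{j+1}=(I+E)\,W\,(I+E'),\qquad W=\begin{pmatrix}R_jt_j^2A_{11}&0\\0&M_j\otimes I_{N_j}\end{pmatrix},
\end{equation}
where the only non-zero blocks of $E$ and $E'$ are $t_j^{-1}A_{21}A_{11}^{-1}$ and $t_j^{-1}A_{11}^{-1}A_{12}$. Thus $|E|_h,|E'|_h\le\Lambda_j^C/t_j\le1/10$.

\smallskip
\textbf{Step III: The traces.} By induction from \eqref{LU}, both $W$ and $M_{j+1}$ have the form $U(x)\mathbf DV(x)$, where $\mathbf D$ is constant and
\[
|U^{\pm1}|_h,\ |V^{\pm1}|_h\le(R\Pi_{j+1})^C .
\]
Indeed, we start with $U=M_0$, and at each step we place $A_{11}$ in $U$ and the large scalar $R_jt_j^2$ in $\mathbf D$.

So near any $x_0\in\Omega$ we can write $W(x)=U'(x)W(x_0)V'(x)$, where $U'(x_0)=V'(x_0)=I$ and $U',V'$ satisfy bounds of the same kind. Let $\Theta$ be the function of Lemma \ref{der} for $W(x_0)$. The difference $F_j=\tau_{j+1}|M_{j+1}|^p-\tau_{j+1}|W|^p$ equals
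\[
\tau_{j+1}(I)\big[\Theta\big((I+E)U',V'(I+E')\big)-\Theta(U',V')\big].
\]
Since $\|W(x_0)\|^p\le R_{j+1}^p\le\Lambda_j$, that lemma and \eqref{size} give $|F_j|_h\le(R\Pi_{j+1})^C/t_j$. Hence $\sum_j|F_j|_h\le p$ when $C_1$ is large and $p$ is small.

Moreover,
\[
\tau_{j+1}|W|^p=\tau_j|M_j|^p+b_j+b_j\big(\tr|A_{11}|^p-1\big),
\]
where $b_j$ is a constant with $0\le b_j\le R_{j+1}^p\tau_{j+1}(I)$. By the second bound in Lemma \ref{der}, the function $G_j=b_j(\tr|A_{11}|^p-1)/p$ satisfies
\[
b_j+|G_j|_{h_j}\le\Pi_j^{1-\alpha/2}\Lambda_j^C=\Lambda_0^C\,\Pi_j^{1-\alpha/2+C\eta}\le\Lambda_0^C\,\Pi_j^{1-\gamma},
\]
provided that $C\eta\le\alpha/4$. Summing over $j$, we obtain
\[
\frac1p\tau_{m+1}|T_{m+1}(x)|^p=\frac1p\big(\tr|M_0|^p-1\big)+\frac{1+\sum_jb_j}p+\sum_jG_j+\frac1p\sum_jF_j .
\]
The left side belongs to $\Kp$. Assign $G_j$ to the largest $t\in\mathcal D$ with $t\le h_j$, and assign the last term to $t=h$. Since $\sum_{j\le m}\Pi_j^{1-\gamma}\le Ch^{\gamma-1}$, this proves (ii).
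\end{proof}

\section{Perturbations of a convex function}\label{abs}

Let $\|\cdot\|_X$ be a norm on $\R^n$. By John's theorem, we may assume that $|x|\le\|x\|_X\le\sqrt n|x|$. For $0<p<1$, let $\varphi_p(t)=(t^p-1)/p$ for $t\ge1$ and $\varphi_p(t)=t-1$ for $t\le1$. From now on,
\[
f(x)=\varphi_p(\|x\|_X)+n(|x|^2-1).
\]
The function $\varphi_p$ is increasing, $C^1$ and $1$-Lipschitz, with $\varphi_p''\ge-1$. Also $\varphi_p(\|x\|_X)$ is the supremum of $\varphi_p(\ell(x))$ over the unit ball of $X^*$. So $f-\frac n2|x|^2$ is convex, and \eqref{stand} holds. On $\Sph$ we have $f+1/p=\|\cdot\|_X^p/p$.

Let $K$ be a large power of $2$, and put $\delta_k=K^{-k}$. For $k\ge1$ take a cover at height $\delta_k$, let $\ell_i$ support $f$ at the centre of $E_i$, and put $f_k=\sum_i\theta_i\ell_i$. Then \eqref{osc} gives the following.
\begin{enumerate}
\item[(F)] We have $0\le f-f_k\le\delta_k$. If $\ell$ supports $f$ at $x_0$ and $\rho_{x_0,\delta_k}(x-x_0)\le\delta_k/8$, then the derivatives of $f_k-\ell$ at $x$ of order at most two, in directions with $\rho_{x_0,\delta_k}(v)\le\delta_k$, are at most $C\delta_k$.
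\end{enumerate}
Indeed, if $x\in E_i(2)$, then the affine function $\ell_i-\ell$ is bounded by $\delta_k$ on a $\rho_{x,\delta_k}$-ball of radius $c\delta_k$ about $x$.

\begin{dfn}
For $t\in\mathcal D$, let $\underline t$ be the largest $\delta_k$ not exceeding $t$. A \emph{$B$-perturbation} is a series $g=\sum_{t\in\mathcal D}g_t$ of $C^2$ functions on $\Omega$ with
\[
|g_t|_t\le Bt\,(\underline t/t)^\gamma .
\]
\end{dfn}

Given such a series, put $f_0=0$ and
\[
u_k=f_{k+1}-f_k+\sum_{\delta_{k+1}\le t<\delta_k}g_t,\qquad\text{so that}\qquad f+g=\sum_{k\ge0}u_k .
\]
We will show that the degree of $u_k$ has a bound independent of $B$. The reason is that a convex function which bends sharply on one scale stays bent on all coarser scales, so a perturbation can be spread over many scales.

Let $\rho$ be a Euclidean norm. A \emph{$\rho$-pit of slope $a$ and width $h$} is a function
\[
\pi=\max\{\ell-a\rho^2/h,\,-ah\},\qquad \ell\text{ linear},\quad|\ell|\le a\rho .
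\]
Suppose that a function is at least $-ah$ everywhere, and at least $\ell-a\rho^2/h$ where $\rho\le ch$. Then it dominates a pit of slope $Ca$ and width $h$.

\begin{lma}\label{pit}
Let $\pi$ be such a pit and let $R\ge h$. There is a log-polynomial $H$ of degree at most $CaR$, with $H(0)=0$, such that
\[
H\le\pi\ \text{ if }\rho\le R,\qquad H\le0\ \text{ if }h\le\rho\le R,\qquad H\le CaR\log\frac{2\rho}R\ \text{ if }\rho\ge R.
\]
\end{lma}
\begin{proof}
Let $\lambda=R/h$ and let $L\ge3$ be odd. The Fej\'er kernel $P(z)=(\sin L\vartheta/(L\sin\vartheta))^2$, where $z=\lambda\sin\vartheta$, is an even polynomial of degree $2L-2$ with $P(0)=1$. For $0\le\vartheta\le\pi/2$ it is at most $(1+cL^2\sin^2\vartheta)^{-1}$. This is clear if $L\sin\vartheta\ge2$. Otherwise $L\vartheta\le\pi$, and the quotient is non-negative and equals the mean of $\cos2j\vartheta$ over $|j|<L/2$, which is at most $1-cL^2\vartheta^2$.

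So for some $L\le C\lambda$ we have $P(z)\le(1+z^2)^{-1}$ on $[0,\lambda]$. By Chebyshev's inequality, $P(z)\le(2z/\lambda)^{2L}$ for $z\ge\lambda$. With $z=\rho/h$, put
\[
H=ah\log|1+\ell/(ah)|+3ah\log P(z).
\]
For $z\le1$ we have $H\le\ell-3ah\log(1+z^2)\le\ell-ahz^2$. For $1\le z\le\lambda$ we have $H\le-2ah\log(1+z^2)\le-ah$. For $z\ge\lambda$, the claim follows from the growth bound on $P$.
\end{proof}

In particular, a function of $C^2$-norm at most $a$ on a compact convex set of diameter at most $C$ has degree at most $Ca$ there.

\begin{ppsn}\label{margin}
Put $\beta=n^{-2}$. Let $B\ge1$, let $K$ be large in terms of $n$ and $B$, and let $p$ be small in terms of $n$. Then for every $B$-perturbation,
\[
\deg_\Sph u_0\le1-\beta/2\qquad\text{and}\qquad\deg_{E_i(40)}u_k\le C\delta_k
\]
for all $k\ge1$ and all cells at height $\delta_k$ with $E_i(40)\subset\Omega$.
\end{ppsn}
\begin{proof}
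Let $Y=\Sph$ if $k=0$, and $Y=E_i(40)$ if $k\ge1$. In the second case we use $\xi_i$ as coordinates, and divide all functions, heights and norms $\rho$ by $\delta_k$. In both cases, $\rho_{x,1}\asymp|\cdot|$ on $Y$, and the terms $g_t$ in $u_k$ have $1/K\le t<1$ and $|g_t|_t\le Bt(Kt)^{-\gamma}$.

Fix $x_0\in Y$ and a subgradient $\zeta_0$ of $f$ at $x_0$. Below, $v$ ranges over $Y-x_0$, and $[\psi](v)=\psi(x_0+v)-\psi(x_0)$. Let $m$ be any function with
\begin{equation}\label{mcond}
m\le[f]\qquad\text{and}\qquad m(v)\le\zeta_0\cdot v+C|v|^2 .
\end{equation}
Let $\eps\in(0,1)$. We claim that, for $K$ large in terms of $n,B,\eps$, there is a log-polynomial $H$ of degree at most $C\eps$ with $H(0)=0$ and
\begin{equation}\label{claim}
\Big[f_{k+1}+\sum_tg_t\Big](v)\ge(1-\eps)m(v)+\eps\,\zeta_0\cdot v+H(v).
\end{equation}

Put $h=K^{-1/5}$. Choose a Euclidean norm $\rho$ which is at least, and comparable to, $\max\{\rho^0_{x_0,h},\sqrt h|\cdot|\}$. By \eqref{mono}, $\rho_{x_0,t}\le C\rho$ for $t\le K^{-1/2}$. Let $\zeta$ be given by Lemma \ref{cent} at $x_0$ and height $h$. That lemma and \eqref{osc} give
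\begin{equation}\label{far}
[f](v)-\zeta\cdot v+|v|^2\ge c\rho(v)-Ch,\qquad|(\zeta-\zeta_0)\cdot v|\le2\rho(v).
\end{equation}
Consider
\[
F(v)=\Big[f_{k+1}+\sum_{t\le K^{-1/2}}g_t\Big](v)-(1-\eps)m(v)-\eps\,\zeta\cdot v+\eps|v|^2 .
\]
By (F), \eqref{mcond} and \eqref{far}, $F\ge c\eps\rho-CBh$. Hence there is $R_0=CBh/\eps\geq h$ such that
\begin{equation}\label{growth}
F\ge c\eps\rho\quad\text{where }\rho\ge R_0.
\end{equation}

Next we bound $F$ below by pits. Put $\mu(v)=\max\{\zeta_0\cdot v,\ \zeta\cdot v-2h\}$. Then $\mu\le[f]$, and $\mu(v)=\zeta_0\cdot v$ when $\rho(v)\le h$. We have
\[
F\ge\big([f_{k+1}]-(1-\eps)m-\eps\mu\big)+\eps(\mu-\zeta\cdot v)+\sum_{t\le K^{-1/2}}[g_t].
\]
The first term is at least $-1/K$. For $\rho(v)\le h$ it is at least $[f_{k+1}](v)-\zeta_0\cdot v-C|v|^2$, and $|v|^2\le K\rho(v)^2$. So by (F) it dominates a $\rho$-pit of slope $C$ and width $1/K$. By \eqref{far}, the second term dominates a $\rho$-pit of slope $2\eps$ and width $h$. By Taylor's formula and \eqref{slow}, $[g_t]$ dominates a $\rho$-pit of slope $CB(Kt)^{-\gamma}$ and width $t$. Thus $F$ dominates a sum of $\rho$-pits of widths at most $h$ and total slope at most $CB$.

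Let $H_j$ be the sum of their log-polynomials from Lemma \ref{pit} with $R=R_j=2^jR_0$, and let $H'=N^{-1}\sum_{j=1}^NH_j$. Where $\rho\le R_0$, we have $H'\le F$. Where $\rho\ge R_0$, the terms with $R_j\ge\rho$ are non-positive, and so
\[
H'\le\frac{CB}N\sum_{R_j<\rho}R_j\log\frac{2\rho}{R_j}\le\frac{CB}N\,\rho .
\]
Choose $N=\lceil CB/\eps\rceil$ with $C$ large. By \eqref{growth}, $H'\le F$ on all of $Y-x_0$. The degree of $H'$ is at most $CB2^NR_0$, which is at most $\eps$ for large $K$.

For $t>K^{-1/2}$, the function $[g_t]$ dominates a $|\cdot|$-pit of slope $CB(Kt)^{-\gamma}$ and width $t$. These slopes add up to at most $CBK^{-\gamma/2}\le\eps$. Also $\eps((\zeta-\zeta_0)\cdot v-|v|^2)$ dominates a $|\cdot|$-pit of slope $C\eps$ and width $1$ on $Y-x_0$. Apply Lemma \ref{pit} to these pits with $R=80$, and add the results to $H'$. This proves \eqref{claim}.

\smallskip
\textbf{Case I:} $k\ge1$. Take $m(v)=\zeta_0\cdot v$ and $\eps=1/2$. Then $[u_k]\ge H-([f_k]-\zeta_0\cdot v)$. By (F), the last bracket has $C^2$-norm at most $C$. This gives the second assertion.

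\smallskip
\textbf{Case II:} $k=0$. Let $a=\|x_0\|_X$, and let $\ell$ be a norm one functional on $X$ with $\ell(x_0)=a$. Then $\zeta_0=a^{p-1}\ell+2nx_0$ is a subgradient of $f$ at $x_0$. For $x=x_0+v\in\Sph$, put
\[
m(v)=\frac{a^p}{2(1+\beta)}\log\Big|(1+\beta)\frac{\ell(x)^2}{a^2}-\beta\Big|.
\]
Let $y=\|x\|_X^2/a^2\ge1/n$. Then $y^{1+\beta}\ge(1+\beta)y-\beta$ and $y^{1+\beta}\ge\beta$. So the modulus above is at most $y^{1+\beta}$, and
\[
m(v)\le a^p\log(\|x\|_X/a)\le(\|x\|_X^p-a^p)/p=[f](v).
\]
Also $m(v)\le a^{p-1}\ell(v)+C|v|^2$ and $2x_0\cdot v=-|v|^2$. Hence \eqref{mcond} holds. Now $m$ is a log-polynomial of degree $a^p/(1+\beta)$ with $m(0)=0$, and $\eps\,\zeta_0\cdot v$ has degree at most $C\eps$. By \eqref{claim},
\[
\deg_\Sph u_0\le\frac{n^{p/2}}{1+\beta}+C\eps\le1-\frac\beta2
\]
when $p$ and $\eps$ are small in terms of $n$.
\end{proof}

\section{Isometric Embeddability $X\to S_p$}\label{emb}

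We keep the notation of Section \ref{abs}. The next proposition exchanges a perturbation of any size for one of a fixed size.

\begin{ppsn}\label{key}
There is $B_1=B_1(n)\geq1$ with the following property. For every $B\ge1$ there are $K$ and $p_0>0$, depending only on $n$ and $B$, such that for $p\le p_0$ and every $B$-perturbation $g$ there is a $B_1$-perturbation $g'$ with
\[
f+\frac1p+g+g'\in\Kp .
\]
\end{ppsn}
\begin{proof}
We choose $K$ large, then an integer $k_0$ large, then $\eps$ small, and finally $p_0$ small, all in terms of $n$ and $B$. As always, the constants $C$ do not depend on $B$.

Fix $k\ge1$ and write $\delta=\delta_k$. Fix a colour of the cover at height $\delta$. Let $I$ be the set of indices of that colour for which $E_i(2)$ meets $\Sph$. By \eqref{stand}, $E_i(40)\subset\Omega$ for $i\in I$.

\smallskip
\textbf{Step I: Coordinates.} Put $w=\sum_{i\in I}\chi(\xi_i/2)\xi_i$, and let $r$ be as in Proposition \ref{casc}. There is $C_2=C_2(n)$ which bounds the $\|\cdot\|_{\delta,r}$-norms of $w$, of $1-\sum_{i\in I}\chi_i$, and of every partial sum of the $\chi_i$, $i\in I$. We use Proposition \ref{casc} at height $\delta$ with a small $\eps_0=\eps_0(n)\le1/(10C_2)$. Thus $B_0$ depends only on $n$.

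In the coordinates $\xi=\xi_i$, the map $\widetilde w$ is within $C\eps_0$ of the identity in $C^2(\{|\xi|\le6\})$. Cutting off the difference and inverting, we get a diffeomorphism $\Phi$ of $\R^n$, within $1/10$ of the identity in $C^2$, such that $\Phi(\widetilde w)=\xi$ for $|\xi|\le4$. Regard $\theta_i$ and $u=u_k/\delta$ as functions of $\xi$, and put $U_i=(\theta_iu)\circ\Phi$. Then $U_i$ is supported in the ball of radius $2.1$, and
\begin{equation}\label{chart}
U_i(\widetilde w)=\theta_iu_k/\delta\quad\text{on }E_i(4).
\end{equation}
We claim that, with $C_0=C_0(n)$,
\begin{equation}\label{family}
|U_i|\le C_0,\qquad\deg_{\{|y|\le10\}}U_i\le C_0,\qquad\|U_i\|_{C^2}\le C_0BK .
\end{equation}

The last bound follows from (F) and \eqref{mono}. For the others, write $u$ as the sum of $(f-f_k)/\delta$ and $(f_{k+1}-f+\sum_tg_t)/\delta$. On $\{|\xi|\le40\}$, the first summand is bounded by $1$ and is $C$-Lipschitz. The second is bounded by $CBK^{-\gamma}$ and is $b$-Lipschitz with $b=CB$. So for large $K$ we have $|u|\le2$ and
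\[
|u(\xi)-u(\xi')|\le C|\xi-\xi'|+\min\{b|\xi-\xi'|,1/b\}.
\]
Let $|y|,|y+v|\le10$, and put $\vartheta=\theta_i\circ\Phi$ and $\xi=\Phi(y)$. The point $\xi+d\Phi(y)v$ has norm less than $40$ and is within $C|v|^2$ of $\Phi(y+v)$. Also $|\vartheta(y+v)-\vartheta(y)|\le C|v|$. Therefore
\begin{align*}
U_i(y+v)-U_i(y)\ge{}&\big(\vartheta(y+v)-\vartheta(y)\big)u(\xi)+\vartheta(y)\big(u(\xi+d\Phi(y)v)-u(\xi)\big)\\
&-C|v|^2-C\min\{b|v|^2,1/b\}.
\end{align*}
Each of the four terms dominates a log-polynomial in $v$ of degree at most $C$ which vanishes at $0$. The first and third have $C^2$-norm at most $C$. For the second we use Proposition \ref{margin} and $0\le\vartheta\le1$. The fourth is a pit of slope $C$ and width $1/b$. This proves \eqref{family}.

\smallskip
\textbf{Step II: One pencil for all cells.} The functions supported in the ball of radius $2.1$ and satisfying \eqref{family} form a totally bounded set in $C^1$. Fix an $\eps$-net $V_1,\dots,V_D$ in this set, and put $V_0=0$. Fix a smooth $\sigma\le0$ with $\sigma=0$ on $[1/3,\infty)$ and $\sigma=-2C_0$ on $(-\infty,1/6]$. On $Y=\{|y|\le10\}\times[-2,2]^{D+1}$ define
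\[
V(y,z)=\max_{0\le l\le D}\big(V_l(y)+\sigma(z_l)\big).
\]
Then $\deg_YV\le C$, whatever $D$ is. Let $Y'$ be the set of points with $|y|\le9$ and $\max_l|z_l|\le3/2$ which satisfy one of the following conditions:
\begin{enumerate}[(1)]
\item for some $l$, each coordinate of $z$ is within $0.1$ of that of the $l$-th unit vector;
\item $|y|\ge2.9$ and $\max_lz_l\ge0.4$.
\end{enumerate}
Within distance $1/20$ of such a point, $V$ equals $V_l(y)$ in case (1) and $0$ in case (2). So a fine mollification $\bar V$ is, near each point of $Y'$, a function of $y$ alone. It is within $\eps$ of $V$ in $C^1$ and has $C^2$-norm at most $CBK$.

Lemma \ref{det} gives $d'\le C$ and a pencil $T$, invertible on $Y'$, such that $d'(\tr|T|^p-1)/p$ is within $\eps/(n+D+1)^2$ of $\bar V$ in $C^2(Y')$ for small $p$. The pencil $T$ depends only on $n,B,K,\eps$. It does not depend on $X$, $g$, $k$ or the colour.

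For $i\in I$ choose $l(i)\ge1$ with $\|U_i-V_{l(i)}\|_{C^1}\le\eps$. Put
\[
s_0=1-\sum_{i\in I}\chi_i,\qquad s_l=\sum_{l(i)=l}\chi_i\quad(1\le l\le D).
\]
Then $(\widetilde w,\widetilde s)$ maps $\Omega$ into $Y'$. Indeed, (1) holds on $E_i(3)$ with $l=l(i)$, (2) holds on $E_i(4)\setminus E_i(3)$, and (1) holds elsewhere with $l=0$. So $V(\widetilde w,\widetilde s)$ equals $V_{l(i)}(\widetilde w)$ on $E_i(4)$ and vanishes outside these sets. By \eqref{chart},
\begin{equation}\label{level}
\frac{d'}p\big(\tr|T(\widetilde w,\widetilde s)|^p-1\big)=\sum_{i\in I}\theta_iu_k/\delta+e\quad\text{on }\Omega.
\end{equation}
Here, measured at height $\delta$, the function $e$ and its first derivatives are at most $C\eps$, and its second derivatives are at most $CBK$.

This error is small at a lower height. For $t=\delta_{k+k_0}$, \eqref{mono} shows that $\rho_{x,t}(v)\le t$ implies $\rho_{x,\delta}(v)\le K^{-2k_0/3}\delta$. Hence
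\begin{equation}\label{push}
|\delta e|_t\le C\delta\big(\eps+BK^{1-4k_0/3}\big)\le K^{-k_0}\delta=t,
\end{equation}
once $k_0$ is large and $\eps$ is small.

Now apply Proposition \ref{casc}(ii) to $\Psi=(w,s)/C_2$ and the pencil $T(C_2\,\cdot)$. The number $R$ there depends only on $n,B,K,\eps$. Multiply by $d'\delta$, use \eqref{level}, and sum over the colours. Since $\sum_i\theta_i=1$, we get
\begin{equation}\label{levelk}
u_k+\frac{b_k}p+e_k+\sum_{t\ge\delta_k}g_{k,t}\in\Kp,
\end{equation}
where
\[
0\le b_k\le C\delta_k^\gamma,\qquad|e_k|_{\delta_{k+k_0}}\le C\delta_{k+k_0},\qquad|g_{k,t}|_t\le Ct(\delta_k/t)^\gamma .
\]

\smallskip
\textbf{Step III: The term $u_0$.} By (F) and Proposition \ref{margin}, $u_0$ belongs to the set of functions on $\Sph$ with $C^2$-norm at most $CBK$ and degree at most $1-\beta/2$. Take a finite $\eps$-net of this set in $C^1$, and apply Lemma \ref{det} to each member with a fine mollification. For $p\le p_0$ we obtain a pencil $T$ and $b_0\le1-\beta/2$ such that $b_0(\tr|T|^p-1)/p=u_0+e_0$ on $\Sph$, where $\|e_0\|_{C^1}\le C\eps$ and $\|e_0\|_{C^2}\le CBK$. Extend $e_0$ to $\Omega$ as $e_0(x/|x|)$ times a fixed radial cutoff. As in \eqref{push}, we get
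\begin{equation}\label{level0}
u_0+\frac{b_0}p+e_0\in\Kp,\qquad|e_0|_{\delta_{k_0}}\le\delta_{k_0}.
\end{equation}

\smallskip
\textbf{Step IV: Summation.} For large $K$ we have $K^\gamma\ge2$ and
\[
\sum_{k\ge0}b_k\le1-\frac\beta2+C\sum_{k\ge1}K^{-k\gamma}\le1 .
\]
Also $\sum_{k:\,\delta_k\le t}(\delta_k/t)^\gamma\le2(\underline t/t)^\gamma$, and $\underline t=t$ when $t=\delta_{k+k_0}$. So $g'=\sum_ke_k+\sum_{k,t}g_{k,t}$ is a $B_1$-perturbation, with $B_1$ depending only on $n$. Add \eqref{level0}, all the functions \eqref{levelk}, and the constant $(1-\sum_kb_k)/p$. The sum is $f+1/p+g+g'$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The case $n=1$ is trivial. For $n\ge2$, apply Proposition \ref{key} with $B=2B_1$, and let $p_n=p_0$. Let $p\le p_n$ and put $F=f+1/p$.

We define $B_1$-perturbations $g^{(j)}$ inductively, starting with $g^{(0)}=0$. Given $g^{(j)}$, the proposition provides a $B_1$-perturbation $g^{(j+1)}$ such that
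\[
F_j=F+2g^{(j)}-g^{(j+1)}\in\Kp .
\]
The functions $g^{(j)}$ are uniformly bounded. So the perturbations telescope, and
\[
F=\sum_{j\ge0}2^{-j-1}F_j\in\Kp .
\]
On $\Sph$ we have $pF=\|\cdot\|_X^p$. The theorem now follows from Lemma \ref{hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the Poisson construction of stable laws, whose non-commutative form is due to Junge \cite{Ju00}. Let $J=\bigoplus_kJ_k$ be given by Theorem \ref{main1}, where $J_k$ has order $d_k$. Choose $a>0$ with $a\int_\R(1-\cos s)|s|^{-1-p}ds=1$. Let $(s_{k,j})_j$, $k\ge1$, be independent Poisson processes on $\R$ with intensities $ad_k|s|^{-1-p}ds$, on a standard probability space. The algebra $L_\infty(\mathbb P)\,\overline\otimes\,\overline{\bigotimes}_{k,j}(M_{d_k},\tr)$ has a trace preserving embedding into $\mathcal R$.

Put $Y^{(k)}(x)=\sum_js_{k,j}J_k(x)^{(k,j)}$, where the superscript indicates the tensor factor. Since $p<1$, we have $\sum_j|s_{k,j}|<\infty$ almost surely, so this is well defined. By Campbell's formula,
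\[
\tau\big(e^{iY^{(k)}(x)}\big)=\exp\Big(ad_k\int_\R\big(\tr e^{isJ_k(x)}-1\big)\frac{ds}{|s|^{1+p}}\Big)=\exp\big(-\|J_k(x)\|_p^p\big).
\]
For fixed $x$, the $Y^{(k)}(x)$ are commuting independent symmetric $p$-stable variables, and $\sum_k\|J_k(x)\|_p^p=\|x\|_X^p$. So $Y(x)=\sum_kY^{(k)}(x)$ converges in measure. It is linear in $x$ and has the required characteristic function.

Finally, $Y(x)$ is distributed as $\|x\|_X$ times a fixed $p$-stable variable. Hence a multiple of $Y$ is an isometry into $L_{p'}(\mathcal R)$ for each $0<p'<p$.
\end{proof}

\begin{rmrk}\label{sharp}
None of the restrictions in Theorem \ref{main1} can be dropped.
\begin{enumerate}[\rm(1)]
\item The scalars must be real. There is no complex-linear isometry of $\ell_\infty^2(\mathbb C)$ into $S_p$ for $0<p\le2$, by \cite[Theorem 1.1]{XZL}.
\item Finitely many blocks do not suffice. For $1<q<2$, the proof of \cite[Theorem 1.3(1)]{CHPR} uses only real scalars, and shows that $\ell_q^2(\R)$ does not embed isometrically into any $S_p^m$ with $p<1$.
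\item The operators $Jx$ cannot be made to commute, already for $X=\ell_q^3(\R)$ with $2<q\le\infty$, by \cite{Ko,Mi}.
\item Necessarily $p_n\to0$. The Khintchine inequality of Pisier and Ricard \cite{PR} implies that $S_p$ has cotype $2$ for each $0<p<1$. So for fixed $p$ it does not contain $\ell_\infty^n(\R)$ isometrically when $n$ is large.
\end{enumerate}
\end{rmrk}

\begin{rmrk}
Our proof uses compactness in Lemma \ref{det} and gives no explicit value of $p_n$. We do not know the true rate of decay of the best $p_n$, nor the largest $p$ for which $\ell_\infty^3(\R)$ embeds isometrically into $S_p$.
\end{rmrk}

\end{document}
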